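# Factorization of supersymmetric LLT polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitlin and Keating factored the supersymmetric LLT polynomial in $n+m$ variables of a tuple of partitions that all contain an $n\times m$ rectangle. We remove this hypothesis. For every tuple of skew shapes we find all factors that involve one variable from each alphabet, and give a positive formula for the cofactor. We also decide exactly when a Gitlin–Keating type factorization exists, and exactly when the polynomial is irreducible. For tuples of partitions we show that at most one further irreducible factor involves both alphabets. The cofactor formula comes from an LLT analogue of the Goulden–Greene–Macdonald formula.

## 1. Introduction

### 1.1 Definitions

A *cell* is a point $u=(i,j)\in\mathbb Z^2$, in row $i$ and column $j$, with *content* $c(u)=j-i$. A *skew shape* is a finite subset of $\mathbb Z^2$ that is convex for the product order. Up to translations that preserve content, these are the diagrams $\lambda/\mu$.

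We regard a tuple $\nu=(\nu^{(1)},\dots,\nu^{(k)})$ of skew shapes as their disjoint union. A translate $u+(i,j)$ is always taken in the shape containing $u$. The *position* of $u\in\nu^{(a)}$ is $p(u)=kc(u)+a$. We write $u\to v$, and say that $u$ and $v$ *attack* each other, if $0<p(v)-p(u)<k$. Attacking cells lie in different shapes.

Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_m\}$, and totally order $X\sqcup Y$. Write $z\preceq z'$ if $z<z'$ or $z=z'\in X$. A *tableau* is a map $T:\nu\to X\sqcup Y$ such that
$$T(u)\preceq T(v)\ \text{ if } v=u+(0,1),\qquad T(u)\not\preceq T(v)\ \text{ if } v=u-(1,0).$$
Put $\operatorname{inv}T=\#\{u\to v: T(u)\not\preceq T(v)\}$. The *supersymmetric LLT polynomial* is
$$G_\nu=G_\nu(X;Y)=\sum_T t^{\operatorname{inv}T}\prod_{u\in\nu}T(u).$$

Our proofs use one fact from the literature ([HHL, §10]; see also [BHMPS, §4.1]).

**(F)** The polynomial $G_\nu(X;Y)$ is the image of the LLT symmetric function [LLT] under the substitution of power sums $p_r\mapsto p_r(X)+(-1)^{r-1}p_r(Y)$. In particular, it does not depend on the total order, and it is symmetric in $X$ and in $Y$. Setting $y_1=-x_1$ has the effect of deleting both variables.

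The partition function $\mathcal L^S_\nu$ of Gitlin and Keating [GK] equals $G_\nu$ with $t$ replaced by $t^{-1}$, up to a power of $t$ (see §8). They identify it with Lam's super ribbon function [Lam].

### 1.2 Previous results

Put
$$R_l=\prod_{i=1}^n\prod_{j=1}^m(x_i+t^ly_j),\qquad E_{i,j}(\nu)=\{u\in\nu: u+(i,j)\in\nu\},$$
$$\tau=E_{0,m}(\nu),\qquad \eta=E_{n,0}(\nu),\qquad \nu^\circ=E_{n-1,m-1}(\nu).$$
Thus $\nu^\circ$ consists of the minimal corners of the $n\times m$ rectangles in $\nu$.

Call a partition $\lambda$ *typical* if $\lambda_n\ge m$. Gitlin and Keating [GK, Theorem 1.1(5)] proved that if $\nu$ is a tuple of $k$ typical partitions then, up to a power of $t$,
$$G_\nu=G_\tau(X;\emptyset)\,G_\eta(\emptyset;Y)\,R_0R_1\cdots R_{k-1}.\tag{1}$$
The case $k=1$ is due to Berele and Regev [BR, Theorem 6.20].

Related lattice models appear in [ABW] and [CFYZZ]. I know of no earlier extension of (1) to atypical or skew tuples.

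### 1.3 New results

In Theorems A–D we assume $n,m\ge1$ and $G_\nu\neq0$. The latter means $E_{n,m}(\nu)=\emptyset$ (Lemma 1). Factorizations are over $\mathbb Q(t)$. An irreducible factor is *mixed* if it involves both alphabets, and *binary* if it is mixed and involves only two variables.

**Theorem A (all tuples of partitions).** *Let $\nu$ consist of $k$ nonempty partitions, exactly $r$ of them typical. Then*
$$G_\nu=R_0R_1\cdots R_{r-1}\,Q,$$
*where $Q\in\mathbb N[t][X,Y]$ is given by formula (6) and has no binary factor. If $r<k$, then $Q=f(X)\,g(Y)\,\Pi$ with $\Pi$ irreducible and mixed.*

To treat skew shapes, call the connected components of the shapes of $\nu$ its *pieces*. Let $\Gamma(\nu)$ be the graph on the pieces in which two are adjacent if a cell of one attacks a cell of the other. To a piece $P$ attach the open interval
$$I(P)=\Big(\min_{u\in P}p(u),\ k+\max_{u\in P}p(u)\Big).$$
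We use the following notation.

- $e(P)$ is the number of these intervals that contain the right endpoint of $I(P)$.
- $\beta_l(\nu)$ is the number of pieces with $e(P)=l$.
- $U_l(\nu)$ is the set of real numbers lying in more than $l$ of the intervals.

**Theorem B (all binary factors).** *Let $\nu$ be any tuple of skew shapes, and let $w$ be the largest number of pairwise attacking cells in $\nu^\circ$.*

1. *The binary factors of $G_\nu$ are exactly the $x_i+t^ly_j$ with $0\le l<w$.*
2. *The quotient $G_\nu/(R_0\cdots R_{w-1})$ lies in $\mathbb N[t][X,Y]$ and is given by (6).*
3. *Let $b_l$ be the multiplicity of $x_i+t^ly_j$, and let $\alpha_l$ be the number of components of $U_l(\nu)$ that meet $U_l(\nu^\circ)$. Then $\alpha_l\le b_l\le\min\{\beta_l(\nu^\circ),\beta_l(\nu)\}$.*

Put $\delta(\nu)=|\nu|-|E_{0,m}(\nu)|-|E_{n,0}(\nu)|$. Call a piece $P$ *tight* if $P^\circ\neq\emptyset$ and $\delta(P)=nm$.

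**Theorem C (the exact range of the factorization).** *For any tuple of skew shapes, the following are equivalent.*

- *(a) Every mixed factor of $G_\nu$ is binary.*
- *(b) Every piece is tight, and whenever pieces $P_1,P_2$ are adjacent, some cell of $P_1^\circ$ attacks a cell of $P_2^\circ$.*
- *(c) Up to a power of $t$,*
$$G_\nu=G_\tau(X;\emptyset)\,G_\eta(\emptyset;Y)\prod_{P}R_{e(P)}.$$

For typical partitions, (b) holds and $\Gamma(\nu)$ is complete, so (c) becomes (1).

**Theorem D (irreducibility).** *If $|\nu|\ge2$, then $G_\nu(X;Y)$ is irreducible if and only if $\Gamma(\nu)$ is connected and $\nu$ contains no $n\times m$ rectangle.*

Taking $n=m>|\nu|$ shows that an LLT symmetric function is irreducible over $\mathbb Q(t)$ exactly when $\Gamma(\nu)$ is connected. For skew Schur functions this consequence is known [BRvW].

For the last theorem, put $x_i=0$ for $i\notin[1,n]$ and $y_j=0$ for $j\notin[1,m]$. For an ordinary semistandard tableau $\sigma:\nu\to\mathbb Z$, let
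$$\operatorname{inv}\sigma=\#\{u\to v:\sigma(u)>\sigma(v)\},\qquad h_\sigma(i,j)=\#\{u:\sigma(u)=i,\ c(u)=j-i\}.$$

**Theorem E (a tableau formula).** *For every tuple of skew shapes,*
$$G_\nu(X;Y)=\sum_{\sigma}t^{\operatorname{inv}\sigma}\prod_{(i,j)\in\mathbb Z^2}\ \prod_{l=0}^{h_\sigma(i,j)-1}(x_i+t^ly_j).\tag{2}$$

For $k=1$ this is the formula of Goulden–Greene [GG] and Macdonald [Mac]. Similar products occur in the $R'$-matrix of [GK], and factorial LLT polynomials were introduced in [ABW]. Our proof does not use the Yang–Baxter equation.

**Examples.** Let $n=2$ and $m=1$. Neither of the following tuples is covered by (1).

- For $\nu=((1,1),(1))$ we get $G_\nu=R_0\cdot(x_1+x_2+ty_1)$.
- For $\nu=\big((4,4),\,(4,4,3,3)/(3,3,2,2)\big)$ we get $G_\nu=t^3(x_1x_2)^3R_0R_1^2$.

## 2. Preliminaries

Split the alphabet into two parts $\mathcal A_1,\mathcal A_2$, and order it with $\mathcal A_1$ first. In a tableau, the cells with letters in $\mathcal A_1$ form an order ideal $\kappa$. Hence
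$$G_\nu=\sum_{\kappa}t^{d(\kappa)}G_\kappa(\mathcal A_1)\,G_{\nu\setminus\kappa}(\mathcal A_2),\qquad d(\kappa)=\#\{u\to v:u\notin\kappa,\ v\in\kappa\}.\tag{3}$$
By convexity, $E_{i,j}(\nu)$ and $\{u\in\nu:u-(i,j)\notin\nu\}$ are order ideals for all $i,j\ge0$.

The *spread* $\operatorname{sp}F$ of a nonzero polynomial is its highest $X$-degree minus its lowest $X$-degree. Spread is additive on products.

**Lemma 1.** *Let $n,m\ge0$ and $\rho=\{u\in\nu:u-(n,0)\notin\nu\}$. Then $G_\nu\ne0$ if and only if $E_{n,m}(\nu)=\emptyset$. In that case:*

1. *The part of $G_\nu$ of lowest $X$-degree is $G_\tau(X;\emptyset)$ times a polynomial in $Y$. The part of highest $X$-degree is $t^{d(\rho)}G_\rho(X;\emptyset)G_\eta(\emptyset;Y)$.*
2. *We have $\operatorname{sp}G_\nu=\delta(\nu)$, and this remains true at $t=1$.*
3. *A divisor of $G_\nu$ has spread $0$ if and only if it has the form $f(X)g(Y)$.*

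*Proof.* Use (3) with $\mathcal A_1=X$. The factor $G_\kappa(X;\emptyset)$ is nonzero exactly when no column of $\kappa$ has more than $n$ cells, that is, when $\kappa\subseteq\rho$. The other factor is nonzero exactly when no row of $\nu\setminus\kappa$ has more than $m$ cells, that is, when $\tau\subseteq\kappa$.

All coefficients are nonnegative, and $\tau\subseteq\rho$ is equivalent to $E_{n,m}(\nu)=\emptyset$. This proves the first claim. The extreme terms are $\kappa=\tau$ and $\kappa=\rho$, and $\nu\setminus\rho$ is a translate of $\eta$. This gives parts 1 and 2.

A divisor of spread $0$ divides the part of lowest $X$-degree, so it has the form $f(X)g(Y)$. The converse holds because divisors of a homogeneous polynomial are homogeneous. ∎

**Lemma 2.** *Let $\kappa$ be a tuple of skew shapes.*

1. *The pieces in each shape correspond to its maximal runs of consecutive contents. All endpoints of the intervals $I(P)$ are distinct.*
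2. *For a set of pieces, the following are equivalent: they are pairwise adjacent; their intervals have a common point; they contain pairwise attacking cells, one in each piece.*
3. *The set $U_l(\kappa)$ has $\beta_l(\kappa)$ components, and $\Gamma(\kappa)$ has $\sum_l l\,\beta_l(\kappa)$ edges.*
4. *If $\kappa\subseteq\kappa'$, then $U_l(\kappa)\subseteq U_l(\kappa')$.*

*Proof.* Two cells of one shape with equal or consecutive contents are comparable. By convexity they lie in the same piece. So pieces correspond to runs, and the intervals from one shape have disjoint closures. Endpoints from different shapes differ modulo $k$. This proves part 1. Part 4 follows, since a point lies in at most one interval from each shape.

A non-integer point lies in $I(P)$ exactly when it lies in $(p(u),p(u)+k)$ for some $u\in P$. Cells of distinct pieces attack exactly when these shorter intervals meet. Finitely many pairwise intersecting open intervals share an open interval. This proves part 2.

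At the right endpoint of $I(P)$, the number of intervals containing a point drops from $e(P)+1$ to $e(P)$. So the right endpoints of components of $U_l$ correspond to the pieces with $e(P)=l$. Finally, $e(P)$ counts the neighbours of $P$ with a larger right endpoint, so $\sum_Pe(P)$ counts the edges. ∎

The next lemma is elementary, and we claim no novelty for it.

**Lemma 3.** *If $E_{1,1}(\kappa)=\emptyset$, then $G_\kappa(x;y)$ equals $\prod_P(x+t^{e(P)}y)$ times a monomial in $t,x,y$.*

*Proof.* Each piece has one cell of each of its contents. Take the order $x<y$, so that $z\preceq z'$ holds exactly when $z=x$. In each piece the cell of largest content is then free, and all other letters are forced.

A cell $u$ has weight $x$ or $t^{\#\{v:\,u\to v\}}y$. Let $u$ be the free cell of $P$. Another piece has at most one cell $v$ with $u\to v$, and it has one exactly when its interval contains $p(u)+k$. So $u$ contributes $x+t^{e(P)}y$. ∎

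Outside §3, write $x=x_1$, $y=y_1$, $X'=X\setminus\{x\}$ and $Y'=Y\setminus\{y\}$. The *bottom form* and *top form* of a polynomial are its homogeneous parts of lowest and highest total degree in $(x,y)$. Both are multiplicative. Put
$$\partial\nu=\{u\in\nu:u-(1,1)\notin\nu\}.$$
As in the proof of (1) in [GK], we place the two letters $x,y$ first.

**Lemma 4.** *If $G_\nu\ne0$, then*
$$G_\nu=\sum_{\nu^\circ\subseteq\kappa\subseteq\partial\nu}t^{d(\kappa)}\,G_\kappa(x;y)\,G_{\nu\setminus\kappa}(X';Y'),\tag{4}$$
*where $\kappa$ runs over order ideals and every term is nonzero. The bottom and top forms of $G_\nu$ are, respectively,*
$$\prod_l(x+t^ly)^{\beta_l(\nu^\circ)}\qquad\text{and}\qquad\prod_l(x+t^ly)^{\beta_l(\nu)},$$
*each multiplied by a monomial in $x,y$ and a nonzero polynomial in $X',Y'$.*

*Proof.* Use (3) with $\mathcal A_1=\{x,y\}$. By Lemma 1, the first factor is nonzero exactly when $\kappa\subseteq\partial\nu$, and the second exactly when $\nu^\circ\subseteq\kappa$.

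The term of $\kappa$ has degree $|\kappa|$ in $(x,y)$, so the extreme forms come from $\nu^\circ$ and $\partial\nu$. In each shape, $\partial\nu$ has the same contents as $\nu$, hence the same intervals. Now apply Lemma 3. ∎

## 3. Proof of Theorem E

We let the order of the alphabet vary from one diagonal to the next.

Call $(u,v)$ a *link* if $v=u+(0,1)$, or $v=u-(1,0)$, or $u\to v$. The definition of $G_\nu$ tests $T(u)\preceq T(v)$ only on links. Every link has $c(v)-c(u)\in\{0,1\}$.

An integer array $C=(c_{ij})_{i\le n,\,j\le m}$ is *admissible* if it strictly decreases in $i$ and strictly increases in $j$. For each $d\in\mathbb Z$ it defines a total order $<_d$, in which $X$ and $Y$ have their natural orders and
$$x_i<_dy_j\iff d<c_{ij}.$$
Define $Z_C$ like $G_\nu$, but test each link $(u,v)$ in the order $<_{c(u)}$.

We will use one simple sum. For $s$ pairwise attacking cells and two letters $x\in X$, $y\in Y$, in either order, the total weight of all fillings is
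$$\phi_s(x,y)=\prod_{l=0}^{s-1}(x+t^ly).$$
Indeed, a cell containing $y$ contributes one inversion for each later cell if $x<y$, and one for each earlier cell if $y<x$.

**Step 1.** *Suppose $C$ and $C'$ are admissible, and $C'$ is obtained by raising one entry $c_{ij}=c$ to $c+1$. Then $Z_C=Z_{C'}$.*

In this step write $x=x_i$ and $y=y_j$. Every other entry in row $i$ or column $j$ is at most $c-1$ or at least $c+2$. So, for both arrays, $x$ and $y$ are consecutive in each of $<_{c-1}$, $<_c$ and $<_{c+1}$. For both arrays we also have $x<_{c-1}y$ and $y<_{c+1}x$. Therefore, for every letter $z$, including $x$ and $y$,
$$z\preceq_{c-1}x\iff z\preceq_{c-1}y,\qquad x\preceq_{c+1}z\iff y\preceq_{c+1}z.\tag{5}$$
The only difference between the two families of orders is that $y<_cx$ for $C$, while $x<_cy$ for $C'$.

Given a tableau for either array, let $S$ be the set of cells of content $c$ or $c+1$ whose letter is $x$ or $y$. Fix $S$ and the letters outside $S$. Then the outcome of a link not contained in $S$ depends neither on the array nor on how $S$ is filled with $x$ and $y$. To see this, consider a link with exactly one cell in $S$.

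- If its other cell has content $c-1$ or $c+2$, use (5).
- Otherwise that cell's letter is neither $x$ nor $y$, and we use the fact that $x,y$ are consecutive.

So it suffices to compare the sums over fillings of $S$, using only the links inside $S$.

We claim that $S$ is a tuple of skew shapes. In one shape, the cells of contents $c$ and $c+1$ form a zigzag chain. The tableau weakly increases along it for $<_c$, so $S$ meets it in a segment. Suppose this segment has at least three cells. Then it contains two cells $u$ and $u+(1,1)$. The fourth corner of their $2\times2$ square lies in $\nu$ and has content $c-1$ or $c+2$. Its row link and its column link to these two cells must have opposite outcomes, contradicting (5). So each shape of $S$ is empty, a cell or a domino, and the claim holds.

For $C$, the sum over fillings of $S$ is $G_S(x;y)$ computed with the order $y<x$.

For $C'$, links that start in content $c$ use $x<y$. Their outcomes therefore do not depend on the letters in content $c+1$. The sum over those letters splits off as a factor $\phi_s(x,y)$, which is the same for both orders. So the sum for $C'$ equals $G_S(x;y)$ computed with the order $x<y$. By (F), the two sums agree.

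**Step 2.** *For every admissible $C$ we have $Z_C=G_\nu$.*

Raise all entries by $1$, one at a time, in decreasing order of their values. Each intermediate array is admissible, so $Z_C$ does not change. Repeat until every entry exceeds every content in $\nu$. Then all the orders used put $X$ before $Y$, and $Z_C=G_\nu$ by definition.

**Step 3.** *For $c_{ij}=j-i$, the sum $Z_C$ is the right side of (2).*

Given a filling $T$, put $\sigma(u)=i$ if $T(u)=x_i$, and $\sigma(u)=j-c(u)$ if $T(u)=y_j$. The order $<_c$ is
$$\cdots<y_{a+c}<x_a<y_{a+c+1}<x_{a+1}<\cdots,$$
with nonexistent letters omitted. Let $(u,v)$ be a link with $c(u)=c$, $\sigma(u)=a$ and $\sigma(v)=b$.

- If $c(v)=c+1$, then $T(u)\in\{y_{a+c},x_a\}$ and $T(v)\in\{x_b,y_{b+c+1}\}$. In all four cases, $T(u)\preceq_cT(v)$ holds exactly when $a\le b$.
- If $c(v)=c$ and $a\ne b$, then $T(u)\preceq_cT(v)$ holds exactly when $a<b$.

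Thus $T$ is a tableau exactly when $\sigma$ is semistandard. Its inversions are those of $\sigma$, together with inversions among cells having the same content and the same value of $\sigma$.

The $h_\sigma(i,j)$ cells with value $i$ and content $j-i$ lie in different shapes, so they attack pairwise. Summing over their letters gives $\phi_{h_\sigma(i,j)}(x_i,y_j)$, with nonexistent variables set to $0$. This proves (2). ∎

## 4. Proof of Theorem B

**Parts 1 and 3.** By symmetry it suffices to consider the variables $x$ and $y$. A binary factor in these variables is homogeneous, so each of its powers that divides $G_\nu$ also divides the bottom and top forms. By Lemma 4, the factor is some $x+t^ly$, and
$$b_l\le\min\{\beta_l(\nu^\circ),\beta_l(\nu)\}.$$

For every $\kappa$ in (4) we have $U_l(\nu^\circ)\subseteq U_l(\kappa)\subseteq U_l(\nu)$. So $U_l(\kappa)$ has at least $\alpha_l$ components. By Lemmas 2 and 3, $(x+t^ly)^{\alpha_l}$ divides every term of (4). This proves part 3.

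By Lemma 2, $U_l(\nu^\circ)$ is nonempty exactly when $l<w$. Hence $\alpha_l\ge1$ for $l<w$, and $\beta_l(\nu^\circ)=0$ for $l\ge w$. This proves part 1.

**Part 2.** Choose $w$ pairwise attacking cells of $\nu^\circ$. Their positions lie among $k$ consecutive integers. The rotation
$$(\nu^{(1)},\dots,\nu^{(k)})\mapsto(\nu^{(k)}+(0,1),\nu^{(1)},\dots,\nu^{(k-1)})$$
adds $1$ to every position, so it preserves $G_\nu$. Using it or its inverse repeatedly, we give all the chosen cells content $0$. Translating their shapes diagonally, we move each of them to $(1,1)$. These $w$ shapes now contain the rectangle $D=[1,n]\times[1,m]$.

Let $\sigma$ give a nonzero term of (2), and consider one of these shapes. We must have $\sigma(1,1)\ge1$, since otherwise both variables in the factor of that cell vanish. For the same reason $\sigma(n,m)\le n$. Semistandardness then forces $\sigma(i,j)=i$ on $D$. So $h_\sigma(i,j)\ge w$ for all $(i,j)\in D$.

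Put $w_{ij}=w$ on $D$ and $w_{ij}=0$ elsewhere. We obtain
$$\frac{G_\nu}{R_0\cdots R_{w-1}}=\sum_\sigma t^{\operatorname{inv}\sigma}\prod_{(i,j)\in\mathbb Z^2}\ \prod_{l=w_{ij}}^{h_\sigma(i,j)-1}(x_i+t^ly_j).\tag{6}$$
The sum is over the semistandard $\sigma:\nu\to\mathbb Z$ with $\sigma(i,j)=i$ on the $w$ chosen rectangles. ∎

## 5. Proof of Theorem C

Let $N$ be the number of pieces, and put $B=\prod_lR_l^{b_l}$. Since $B$ divides $G_\nu$, comparing spreads gives
$$\delta(\nu)\ \ge\ nm\sum_lb_l.\tag{7}$$
By Theorem B, condition (a) says that $G_\nu/B$ has the form $f(X)g(Y)$. By Lemma 1, this is equivalent to equality in (7).

**(a) ⇒ (c).** Write $G_\nu=B\,f(X)\,g(Y)$. Up to monomials in $x,y$ and polynomials in $X',Y'$, the bottom and top forms of this product both equal $\prod_l(x+t^ly)^{b_l}$. Lemma 4 gives
$$\beta_l(\nu^\circ)=b_l=\beta_l(\nu)\quad\text{for all } l.\tag{8}$$
Hence $B=\prod_PR_{e(P)}$.

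The part of $B$ of lowest $X$-degree is a monomial in $t$ and $Y$. Its part of highest $X$-degree is $(x_1\cdots x_n)^{mN}$. Comparing with Lemma 1, we see that $f$ is proportional to $G_\tau(X;\emptyset)$ and $g$ is proportional to $G_\eta(\emptyset;Y)$. So $G_\nu=\gamma\,G_\tau(X;\emptyset)G_\eta(\emptyset;Y)B$, where $\gamma\in\mathbb Q(t)$ satisfies
$$t^{d(\rho)}G_\rho(X;\emptyset)=\gamma\,(x_1\cdots x_n)^{mN}G_\tau(X;\emptyset).$$
The lexicographically leading term of a nonzero $G_\kappa(X;\emptyset)$ comes from a single tableau, the one that fills each column with $x_1,x_2,\dots$ Hence $\gamma$ is a power of $t$.

**(c) ⇒ (a)** is immediate.

**A single piece.** *For a single piece $P$, condition (a) holds if and only if $P$ is tight. In that case $P^\circ$ is a single piece.*

If (a) holds, then (8) shows that $\sum_l b_l=1$ and that $P^\circ$ is a single piece. Equality in (7) gives $\delta(P)=nm$. Conversely, if $P$ is tight, then $b_0\ge1$ by Theorem B, so equality holds in (7).

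**(a) ⇒ (b).** At $t=1$ we have $G_\nu=\prod_PG_P$, and each $G_P$ is independent of $t$. Setting $t=1$ in (c) shows that each $G_P$ satisfies (a). So every piece is tight, and the pieces of $\nu^\circ$ are exactly the $P^\circ$.

Thus $\Gamma(\nu^\circ)$ is a spanning subgraph of $\Gamma(\nu)$. By (8) and Lemma 2, both graphs have $\sum_l l\,b_l$ edges. So they coincide, which is (b).

**(b) ⇒ (a).** The pieces of $\nu^\circ$ are again the $P^\circ$. Every component of $U_l(\nu)$ contains $\bigcap_{P\in K}I(P)$ for some set $K$ of $l+1$ pairwise adjacent pieces. By (b) and Lemma 2, the smaller intersection $\bigcap_{P\in K}I(P^\circ)$ is nonempty.

So every component of $U_l(\nu)$ meets $U_l(\nu^\circ)$. Theorem B gives $b_l=\beta_l(\nu)$, and hence $\sum_lb_l=N$. Since $\delta(\nu)=\sum_P\delta(P)=Nnm$, equality holds in (7). ∎

## 6. Proof of Theorem D

If $\nu^\circ\ne\emptyset$, then $x+y$ is a proper factor by Theorem B. If $\Gamma(\nu)$ is disconnected, then $G_\nu$ is the product of the polynomials of its components.

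Now suppose that $\nu^\circ=\emptyset$ and $\Gamma(\nu)$ is connected. Write $G_\nu=F_1\cdots F_s$ with irreducible factors. By (F) and Lemma 1,
$$G_\nu|_{y=-x}=G_\nu(X';Y')\neq0.$$
The right side does not involve $x$. Hence no $F_a|_{y=-x}$ involves $x$. So if $F_a$ involves $x$ or $y$, its top form must vanish at $y=-x$, that is, it must be divisible by $x+y$.

Since $\Gamma(\nu)$ is connected, $\beta_0(\nu)=1$. By Lemma 4, $x+y$ divides the top form of $G_\nu$ exactly once. Therefore exactly one $F_a$ involves $x$ or $y$, and it involves both.

By symmetry, the same holds for every pair $(x_i,y_j)$. The factor that involves $y_1$ is thus the only one involving any $x_i$, and then also the only one involving any $y_j$. Hence $s=1$. ∎

## 7. Proof of Theorem A

Every nonempty order ideal of a partition is connected and contains $(1,1)$. So if an ideal $\kappa$ has $s(\kappa)$ nonempty shapes, its graph is complete, and Lemma 3 gives
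$$G_\kappa(x;y)=(\text{monomial})\cdot\prod_{l=0}^{s(\kappa)-1}(x+t^ly).\tag{9}$$
We have $s(\nu^\circ)=r$. By Theorem B, $w=r$ and $b_l=1$ for $l<r$. This proves everything except the last assertion.

Assume $r<k$. We work in the unique factorization domain $\mathbb Q[t,X,Y]$, and write $\bar F$ for $F|_{t=1}$.

By Lemma 4, $x+t^ry$ divides the top form of $G_\nu$ exactly once. It does not divide the top form of $R_l$ for $l<r$. So $Q=\Pi F$, where $\Pi$ is irreducible and $x+t^ry$ divides the top form of $\Pi$ but not that of $F$. In particular, $\Pi$ is mixed, and it is irreducible over $\mathbb Q(t)$ by Gauss's lemma. By Lemma 1, it remains to prove that $\operatorname{sp}F=0$.

**Step 1.** *The top form of $\bar F$ is not divisible by $x+y$.*

Put $H=G_\nu/\prod_{l<r}(x+t^ly)$, which is a multiple of $F$. Substitute $x=-t^ry$. By (4) and (9), only the ideals with $s(\kappa)=r$ contribute to $H$.

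Among these ideals there is a unique largest one, $\kappa_0$, namely the part of $\partial\nu$ that lies in the typical shapes. So the leading coefficient in $y$ of $H|_{x=-t^ry}$ is
$$\pm(\text{a power of }t)\cdot G_{\nu\setminus\kappa_0}(X';Y').$$
This is nonzero at $t=1$. Hence the leading coefficient in $y$ of $F|_{x=-t^ry}$ is also nonzero at $t=1$.

The top form of $F$ does not vanish at $x=-t^ry$. So that leading coefficient is the top form of $F$ evaluated at $(x,y)=(-t^r,1)$. It follows that the top form of $F$ specializes at $t=1$ to the top form of $\bar F$, and that the latter does not vanish at $(x,y)=(-1,1)$.

**Step 2.** *We have $\operatorname{sp}\bar F=0$.*

Applying Theorem C to each typical partition gives
$$\bar Q=f_0(X)\,g_0(Y)\prod_{\nu^{(a)}\text{ atypical}}G_{\nu^{(a)}}(X;Y)$$
for some homogeneous polynomials $f_0,g_0$. Each factor of the last product is irreducible, by Theorem D or because it is linear. Its top form is divisible by $x+y$, by Lemma 4. By Step 1, none of these factors divides $\bar F$. So $\bar F$ divides $f_0g_0$ and has spread $0$.

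**Step 3.** By Lemma 1, $\operatorname{sp}Q=\delta(\nu)-rnm=\operatorname{sp}\bar Q$. Specialization cannot increase spread, so
$$\operatorname{sp}\Pi+\operatorname{sp}F=\operatorname{sp}\bar\Pi+\operatorname{sp}\bar F\le\operatorname{sp}\Pi.$$
Hence $\operatorname{sp}F=0$. ∎

## 8. Concluding remarks

**Conventions.** By [GK, Remark B.1], there is an integer $M$ such that $\mathcal L^S_\nu=t^M\,G_\nu|_{t\to t^{-1}}$ when $m=0$. Let $\Delta$ be the difference of the two sides for general $n,m$. By [GK, Theorem 1.1] and (F), $\Delta$ is symmetric in each alphabet and homogeneous, and it satisfies cancellation and restriction.

We show that $\Delta=0$ by induction on $m$. Cancellation and the induction hypothesis make $\Delta$ divisible by $\prod_i(x_i+y_m)$. So $\Delta$ vanishes for $n>|\nu|$, and then for all $n$ by restriction. Thus Theorems A–E apply to $\mathcal L^S_\nu$ after inverting $t$, and the binary factors become $t^lx_i+y_j$.

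**What is not determined.** The bounds in Theorem B(3) give the exact multiplicities for all tuples of partitions and for all tuples satisfying the conditions of Theorem C. For other skew tuples we determine the set of binary factors, but in general only bound their multiplicities. We also do not decompose factors that involve a single alphabet.
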